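# EMBEDDING COMPLETE NEGATIVELY CURVED BALLS THROUGH DISCRETE SETS

Claude

*Autonomous unpublished manuscript*

**Abstract** Denote by $\mathbb B_n$ the open unit ball of $\mathbb C^n$. If $N$ is large, depending only on $n$, then every discrete subset of $\mathbb B_N$ lies on a complete, properly embedded holomorphic copy of $\mathbb B_n$ whose Riemannian sectional curvatures are all at most $-1$. In the opposite direction, no complete $n$-dimensional complex submanifold of $\mathbb C^{2n}$ has holomorphic sectional curvature at most $-1$, and a closed one exists in $\mathbb C^N$ exactly when $N\ge 3n$.

## 1. The results

Submanifolds of $\mathbb C^N$ always carry the metric induced by the Euclidean one. In 1977 Yang [Y1, Y2] asked whether a complete complex submanifold can have holomorphic sectional curvature bounded above by a negative constant. He, and Sasaki and Shiga [SS], ruled out hypersurfaces. He also observed that a complete *bounded* submanifold of $\mathbb C^k$ would give an example in $\mathbb C^{2k}$.

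This started the search for complete bounded complex submanifolds, surveyed in [A]. Jones [J] found curves, and Globevnik [G1] found examples in every dimension and codimension. Drinovec Drnovšek [Dr] embedded $\mathbb B_n$ completely and properly into $\mathbb B_N$ for large $N$. Globevnik [G2] passed complete properly embedded discs through arbitrary discrete subsets of $\mathbb B_2$.

These constructions do not control the curvature. Yang's observation, like the recent construction in [BG], uses the fact that holomorphic sectional and bisectional curvatures decrease on passing to a complex submanifold. In dimension $n\ge2$ the Riemannian sectional curvature has no such property. Our main result shows that it too can be made strongly negative.

**THEOREM 1.1** *Given $n\ge1$ and $0<\varepsilon<1/2$ there is an $N_0$ with the following property. If $N\ge N_0$ and $Z\subset\mathbb B_N$ has no limit point in $\mathbb B_N$, then there is a complete proper holomorphic embedding $f\colon\mathbb B_n\to\mathbb B_N$ such that $Z\subset f(\mathbb B_n)$ and all Riemannian sectional curvatures of $f(\mathbb B_n)$ are at most $-1$. More precisely, there is a function $A\colon\mathbb B_n\to(0,1/2]$, tending to $0$ at the boundary, such that the sectional curvatures at $f(z)$ lie between $-(4+\varepsilon)A(z)^{-2}$ and $-(1-\varepsilon)A(z)^{-2}$.*

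Complex submanifolds are minimal, so this gives counterparts in every even dimension of Nadirashvili's complete bounded minimal surface of negative curvature [N]. For $n\ge2$ we know of no earlier complete bounded complex submanifold of negative sectional curvature.

Let $\beta$ be the complex hyperbolic metric on $\mathbb B_n$, with sectional curvatures in $[-4,-1]$. By Calabi [C], no holomorphic map into any $\mathbb C^N$ induces $\beta$, even locally. On the way to Theorem 1.1 we obtain the approximate statement globally.

**THEOREM 1.2** *Given $n\ge1$ and $\varepsilon>0$ there is a proper holomorphic embedding of $\mathbb B_n$ into some $\mathbb C^N$ whose induced metric lies between $(1-\varepsilon)\beta$ and $(1+\varepsilon)\beta$ and has sectional curvatures in $[-4-\varepsilon,-1+\varepsilon]$.*

We then turn to the codimension in Yang's question. Linear algebra at one point shows that negative holomorphic sectional curvature requires $N\ge2n$, and negative bisectional curvature requires $N\ge3n-1$ (compare [AG]). At these borderline values completeness is an obstruction, as in the theorems of Hilbert and Efimov on surfaces in $\mathbb R^3$.

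**THEOREM 1.3** *Let $M$ be a complete immersed complex submanifold of $\mathbb C^N$ of dimension $n\ge1$. If its holomorphic sectional curvature is at most $-1$ then $N\ge2n+1$. If its holomorphic bisectional curvature is at most $-1$ then $N\ge3n$.*

**THEOREM 1.4** *In Theorem 1.3 suppose, in addition, that the immersion into $\mathbb C^N$ is proper, or that the curvature in question is bounded, or that it tends to $-\infty$ at infinity. Then $N\ge3n$ in the first case and $N\ge4n-1$ in the second.*

For $n=1$, Theorem 1.3 is contained in [Y1, SS].

Both bounds in Theorem 1.4 are attained by closed submanifolds of bounded curvature. For the first, lift a nonhyperelliptic curve of genus three from its Jacobian to $\mathbb C^3$. Its Gauss map is the canonical map, an immersion, so its curvature lies between two negative constants. Take the product of $n$ copies and rescale. For the second, Mohsen [M, Theorem 1(e)] proved that a projective manifold of dimension $N\ge4n-1$ with a Hermitian metric contains compact $n$-dimensional submanifolds of negative bisectional curvature. Apply this to a flat abelian variety and lift.

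Two matters are left open. Our $N_0$ is much larger than the lower bound $4n-1$ given by Theorem 1.4. Also, Yang's observation and the hypersurfaces of [G1] give complete examples with holomorphic sectional curvature at most $-1$ in $\mathbb C^{2n+2}$. His question is therefore now decided for every pair $(n,N)$ except $N=2n+1$, $n\ge2$, which we do not settle.

## 2. Preliminaries

Write $\mathbb B=\mathbb B_n$ and $\delta(z)=1-|z|^2$. The metric $\beta$ has potential $-\log\delta$ and dominates the Euclidean metric. Let $d$ be its distance and $d\tau=\delta^{-n-1}dV$ the invariant measure. Let $\varphi_z$ be the involutive automorphism of $\mathbb B$ that exchanges $0$ and $z$. Then $\tanh d(z,p)=|\varphi_z(p)|$ and, by [R, Theorem 2.2.2],
$$
1-\langle\varphi_z(u),\varphi_z(w)\rangle=\frac{\delta(z)(1-\langle u,w\rangle)}{(1-\langle u,z\rangle)(1-\langle z,w\rangle)}\qquad(u,w\in\overline{\mathbb B}).\tag{2.1}
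$$
Put
$$
x=x(p,z)=\frac{\delta(p)}{|1-\langle z,p\rangle|},\qquad y=y(p,z)=\frac{\delta(z)}{|1-\langle z,p\rangle|}.
$$
Then $x,y\le2$ and $xy=\cosh^{-2}d(p,z)\le4e^{-2d(p,z)}$. We also have $|p-z|^2\le2|1-\langle z,p\rangle|$ on $\overline{\mathbb B}\times\overline{\mathbb B}$. Hence, if $z\in\mathbb B$, $p\in\overline{\mathbb B}$ and $q=\varphi_z(p)$, then (2.1) gives
$$
1-\langle\varphi_z(w),p\rangle=(1-\langle z,p\rangle)\frac{1-\langle w,q\rangle}{1-\langle w,z\rangle},\qquad|q-z|^2\le2y(p,z).\tag{2.2}
$$

For a holomorphic map $F$ on $\mathbb B$ we collect the first and second invariant derivatives in one linear operator,
$$
DF(z)\xi=\sum_{1\le|\alpha|\le2}\frac{\xi_\alpha}{\sqrt{\alpha!}}\,\partial^\alpha(F\circ\varphi_z)(0),\qquad\xi=(\xi_\alpha).
$$
Its operator norm is denoted by $|DF(z)|$. By (2.2), $|\varphi_z(w)-z|^2\le4\delta(z)$ for $|w|\le1/2$. So Cauchy's estimates give, for every polynomial map $P$,
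$$
|DP|\le C_P\,\delta^{1/2}.\tag{2.3}
$$

The form $|DF(z)\xi|^2$ is computed from the mixed derivatives, in $u$ and $\bar w$, of $\langle F(\varphi_z(u)),F(\varphi_z(w))\rangle$. Let $T_k(z)=z^{\otimes k}$, so that $\sum_{k\ge1}k^{-1}\langle T_k(u),T_k(w)\rangle=-\log(1-\langle u,w\rangle)$. By (2.1), composing with $\varphi_z$ does not change the mixed derivatives of this sum. Expanding it at the origin, we get
$$
\sum_{k\ge1}k^{-1}|DT_k(z)\xi|^2=|\xi|^2\qquad(z\in\mathbb B).\tag{2.4}
$$

We call $F$ *$\eta$-round at $z$ with scale $A>0$* if, for all $\xi$,
$$
(1-\eta)A|\xi|\le|DF(z)\xi|\le(1+\eta)A|\xi|.
$$

**LEMMA 2.1** *Given $\varepsilon>0$ there is an $\eta\in(0,1/4)$ with the following property. If $F$ is $2\eta$-round at $z$ with scale $A$, then $F$ is an immersion at $z$, its induced metric at $z$ lies between $(1-\varepsilon)A^2\beta$ and $(1+\varepsilon)A^2\beta$, and its sectional curvatures at $z$ lie between $-(4+\varepsilon)A^{-2}$ and $-(1-\varepsilon)A^{-2}$.*

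**Proof** Replacing $F$ by $A^{-1}F\circ\varphi_z$, take $z=0$ and $A=1$. The metric is $g_{i\bar j}=\langle F_i,F_j\rangle$, where subscripts of $F$ denote derivatives. Its curvature tensor is
$$
-\langle F_{ik},F_{jl}\rangle+\sum_{p,q}g^{\bar qp}\langle F_{ik},F_q\rangle\langle F_p,F_{jl}\rangle.
$$
Both depend continuously on the Hermitian form $|DF(0)\xi|^2$ alone. By (2.4), they are those of $\beta$ when this form is $|\xi|^2$. $\square$

For $0\le\kappa\le1$ let
$$
\ell_\kappa(z)=\int_{\delta(z)/2}^1t^{2\kappa-1}\,dt.
$$
Thus $3/8\le\ell_\kappa\le\ell_0=\log(2/\delta)$. If $\kappa>0$ then $\kappa\ell_\kappa\le1/2$ on $\overline{\mathbb B}$, with equality on $b\mathbb B$.

**LEMMA 2.2** *Let $a>n$ and $b>0$. There is a $C=C(n,a,b)$ such that for $z\in\mathbb B$ and $0\le\kappa\le1$,*
$$
\int x^ay^b\,d\tau(p)\le C,\qquad C^{-1}\ell_\kappa(z)\le\int\delta(p)^{2\kappa}x^a\,d\tau(p)\le C\ell_\kappa(z).
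$$

**Proof** By [R, Proposition 1.4.10], the mean of $|1-\langle z,p\rangle|^{-a}$ over the sphere $\delta(p)=t$ is comparable to $(t+\delta(z))^{n-a}$. So the second integral is comparable to
$$
\int_0^1t^{2\kappa-1}\Bigl(\frac t{t+\delta(z)}\Bigr)^{a-n}(1-t)^{n-1}dt.
$$
The part over $[\delta(z)/2,1]$ is comparable to $\ell_\kappa(z)$. The remaining part is at most $C\delta(z)^{2\kappa}\le C\ell_\kappa(z)$. In the same way, the first integral is at most $C\delta(z)^b\int_0^\infty t^{a-n-1}(t+\delta(z))^{n-a-b}dt$, which is a finite constant. $\square$

## 3. Outline of the proof

Negative sectional curvature need not survive the addition of two maps. Roundness does, provided that the maps take values in orthogonal subspaces, because the forms $|DF\xi|^2$ then add. We shall build $f$ from the following round maps.

**LEMMA 3.1** *Given $\eta\in(0,1)$ there are $L>n$, $C_0>1$, $\kappa_0\in(0,1/16]$ and holomorphic maps $\Phi_\kappa\colon\mathbb B\to\mathbb C^L$, $0\le\kappa\le\kappa_0$, continuous on $\overline{\mathbb B}$ when $\kappa>0$, such that*

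*(i) $\Phi_\kappa$ is $\eta$-round at each $z\in\mathbb B$ with scale $\delta(z)^\kappa$;*

*(ii) $C_0^{-1}\ell_\kappa\le|\Phi_\kappa|^2\le C_0\ell_\kappa$;*

*(iii) if $E$ is a finite dimensional Hermitian space and $M\colon\overline{\mathbb B}\to\operatorname{Hom}(\mathbb C^L,E)$ is smooth, then there are continuous maps $H_\kappa\colon\overline{\mathbb B}\to E$, $0<\kappa\le\kappa_0$, holomorphic on $\mathbb B$, and a constant $C_M$ independent of $\kappa$, such that*
$$
|H_\kappa-M\Phi_\kappa|\le C_M,\qquad|DH_\kappa-M\,D\Phi_\kappa|\le C_M\delta^{1/4}.
$$

The lemma is proved in Section 8. It gives Theorem 1.2 at once. Take $\eta$ from Lemma 2.1. For small $\theta>0$ the map $z\mapsto(\Phi_0(z),\theta z)$ is injective, proper by (ii), and $2\eta$-round with scale $1$ by (i) and (2.3).

For Theorem 1.1 we use $\sqrt\kappa\,\Phi_\kappa$ with small $\kappa>0$. This map is small on compact sets and has size about $1$ on the sphere. It gives every path from the origin to the sphere a length of order at least $\kappa^{-1/2}$. Part (iii) lets us adjust its size and direction from point to point, with an error $O(\sqrt\kappa)$.

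We add infinitely many such maps, placing them alternately in two orthogonal subspaces. To reach a point of $Z$ we add a further term whose derivatives are of order $\kappa$. These are negligible beside the scale, which is of order $\sqrt\kappa$.

Several ingredients come from earlier work. Sums of peak functions with orthogonally chosen coefficients were used to construct proper maps into balls by Løw [L] and Forstnerič [F], and complete ones in [Dr]. Our peak functions are the atoms of Coifman and Rochberg [CR]. For first derivatives on the disc, and up to multiplicative constants, the case $\kappa=0$ of (i) goes back to Ramey and Ullrich [RU]. What is needed here in addition is almost exact control of the whole 2-jet, at every point and through every step.

## 4. Outline of the induction process

Fix $\eta$ as in Lemma 2.1, and then $L,C_0,\kappa_0,\Phi_\kappa$ as in Lemma 3.1. Let $N\ge N_0=2L+2$. Split $\mathbb C^N=E_0\oplus E_1$ orthogonally, with $\dim E_j>L$, and let $\pi_0,\pi_1$ be the projections.

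Let $f\colon\overline{\mathbb B}\to\mathbb B_N$ be continuous and holomorphic on $\mathbb B$, and let $A$ be a continuous function on $\mathbb B$. We call $f$ *admissible with scale $A$* if there are $\mu\in(0,1/16]$, $\eta'<2\eta$ and $j\in\{0,1\}$ such that

(a) $A/\delta^\mu$ lies between two positive constants;

(b) $f$ is $\eta'$-round with scale $A(z)$ at each $z\in\mathbb B$;

(c) $|\pi_jDf(z)|/A(z)\to0$ as $|z|\to1$.

By (2.3) and (a), adding a sufficiently small polynomial map of bounded degree preserves admissibility, with the same scale.

Enlarging $Z$ if it is finite, list its points without repetition as $\zeta_1,\zeta_2,\dots$. Then $|\zeta_k|\to1$. Identify $\mathbb C^L$ with a subspace of $E_0$. A small multiple $f_0$ of $\Phi_{\kappa_0}$ is admissible with a scale $A_0\le1/4$.

We shall find admissible maps $f_k$ with scales $A_k$, points $z_k\in\mathbb B$, radii $r_k$ increasing to $1$, and positive numbers $\varepsilon_k$ with $\varepsilon_1=1/8$ and $\varepsilon_{k+1}\le\varepsilon_k/2$. For each $k\ge1$ they will satisfy
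$$
|f_k-f_{k-1}|<\varepsilon_k\ \text{ on }r_k\overline{\mathbb B},\qquad A_{k-1}\le A_k\le A_{k-1}+\varepsilon_k,\tag{4.1}
$$
$$
f_k(z_i)=\zeta_i\qquad(1\le i\le k),\tag{4.2}
$$
$$
|f_k|>\min\{|f_{k-1}|,|\zeta_k|\}-\varepsilon_k\ \text{ on }\overline{\mathbb B},\tag{4.3}
$$
$$
|f_k|>1-1/k\ \text{ on }\overline{\mathbb B}\setminus r_{k+1}\mathbb B,\tag{4.4}
$$
$$
\int_\gamma A_k\,ds_\beta>k\ \text{ for each divergent path }\gamma\text{ in }\mathbb B\text{ starting at }0,\tag{4.5}
$$
$$
\text{each holomorphic }F\text{ with }|F-f_k|\le2\varepsilon_{k+1}\text{ on }r_{k+1}\overline{\mathbb B}\text{ is injective on }r_k\overline{\mathbb B}.\tag{4.6}
$$

## 5. Completion of the proof, given (4.1)–(4.6)

By (4.1), $f_k$ converges locally uniformly to a holomorphic map $f$ with $|f|\le1$. Also $A_k$ converges uniformly to a function $A\le1/2$, which tends to $0$ at the boundary. The map $f$ is $2\eta$-round with scale $A$ everywhere. By Lemma 2.1 it is an immersion with the stated curvature bounds, and $-(1-\varepsilon)A^{-2}\le-1$. By the maximum principle, $|f|<1$.

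The induced metric is at least $A^2\beta/2$, so $f$ is complete by (4.5). The range of $f$ contains $Z$ by (4.2), and $f$ is injective by (4.1) and (4.6). Finally, (4.3) and (4.4) give
$$
|f|\ge\min\Bigl\{1-\frac1k,\ \inf_{i>k}|\zeta_i|\Bigr\}-2\varepsilon_{k+1}\quad\text{on }\mathbb B\setminus r_{k+1}\mathbb B.
$$
The right side tends to $1$ as $k\to\infty$. Hence $f\colon\mathbb B\to\mathbb B_N$ is proper.

## 6. The induction

In the next two lemmas $f$ is admissible with scale $A$, the set $K\subset\mathbb B$ is compact, $S\subset\mathbb B$ is finite, and $\epsilon>0$. By a *modification* of $f$ we mean an admissible map $F$, with scale $A'$, such that
$$
F=f\text{ on }S,\qquad|F-f|<\epsilon\text{ on }K,\qquad A\le A'\le A+\epsilon.
$$

**LEMMA 6.1** *For each $\zeta\in\mathbb B_N$ there is a modification $F$ such that $\zeta\in F(\mathbb B)$ and $|F|>\min\{|f|,|\zeta|\}-\epsilon$ on $\overline{\mathbb B}$.*

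**LEMMA 6.2** *Let $c=1/(8C_0^2)$. There is a modification $F$ such that*

*(i) $|F|>|f|-\epsilon$ on $\overline{\mathbb B}$;*

*(ii) $1-|F|^2\le(1-c)(1-|f|^2)$ on $b\mathbb B$;*

*(iii) $\int_\gamma A'\,ds_\beta>1/\epsilon$ for each divergent path $\gamma$ starting at $0$.*

We first carry out the induction using these lemmas. Put $r_1=1/2$, and suppose that $f_{k-1}$, $r_k$, $\varepsilon_k$ and $z_1,\dots,z_{k-1}$ are given. Choose $m\ge1$ with $(1-c)^m<1/k$. Put $K=r_k\overline{\mathbb B}$ and $\epsilon=\varepsilon_k/(m+2)$.

Apply Lemma 6.1 with $\zeta=\zeta_k$ and $S=\{z_1,\dots,z_{k-1}\}$, and let $z_k$ be a preimage of $\zeta_k$. Then apply Lemma 6.2 $m$ times with $S=\{z_1,\dots,z_k\}$. The resulting map $F$ satisfies $|F|>1-1/k$ on $b\mathbb B$.

To make $F$ injective, choose polynomials whose common zero set is $S$. Let $P\colon\mathbb C^n\to\mathbb C^l$ consist of these polynomials and their products with the coordinates. Then $P(z)\ne P(w)$ whenever $z\ne w$ are not both in $S$. Consider the triples $(z,w,T)$, with such $z,w\in\mathbb B$ and $T\in\operatorname{Hom}(\mathbb C^l,\mathbb C^N)$, for which
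$$
(F+TP)(z)=(F+TP)(w).
$$
They form a complex manifold of dimension $2n+lN-N<lN$. Since $F$ is injective on $S$, it follows that $F+TP$ is injective on $\mathbb B$ for almost every $T$.

For a small such $T$, the map $f_k=F+TP$ is admissible. It satisfies (4.1)–(4.3) and (4.5), and $|f_k|>1-1/k$ on $b\mathbb B$. Choose $r_{k+1}\in((1+r_k)/2,1)$ so that (4.4) holds. As $f_k$ is an injective immersion, (4.6) holds for small $\varepsilon_{k+1}$. Theorem 1.1 is thus reduced to Lemmas 6.1, 6.2 and 3.1.

## 7. Proofs of Lemmas 6.1 and 6.2

Let $\mu,\eta',j$ belong to $f$ as in Section 4. Both proofs rest on the following lemma.

**LEMMA 7.1** *Let $M\colon\overline{\mathbb B}\to\operatorname{Hom}(\mathbb C^L,E_j)$ be continuous, with $|M(z)v|=\chi(z)|v|$ for all $v$, where $\chi>0$. For small $\kappa>0$ let $F_\kappa\colon\overline{\mathbb B}\to\mathbb B_N$ be continuous and holomorphic on $\mathbb B$. Suppose that*
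$$
|DF_\kappa-Df-\sqrt\kappa\,M\,D\Phi_\kappa|\le C\bigl(\kappa\delta^{2\kappa}+\sqrt\kappa\,\delta^{1/4}\bigr)\tag{7.1}
$$
*with $C$ independent of $\kappa$. Then, for all sufficiently small $\kappa$, the map $F_\kappa$ is admissible with scale $A'=(A^2+\kappa\chi^2\delta^{2\kappa})^{1/2}$.*

**Proof** Let $\kappa<\mu$ and put $a=\sqrt\kappa\,\chi\delta^\kappa$. Condition (a) holds for $A'$ with exponent $\kappa$.

For a unit vector $\xi$ put $X=Df\,\xi$ and $Y=\sqrt\kappa\,M\,D\Phi_\kappa\,\xi$. Then $(|X|^2+|Y|^2)^{1/2}/A'$ differs from $1$ by at most $\max\{\eta,\eta'\}<2\eta$. Since $Y\in E_j$,
$$
\frac{|\langle X,Y\rangle|}{A'^2}\le2\,\frac{|\pi_jDf|}A\cdot\frac{Aa}{A^2+a^2}.
$$
The first fraction is bounded, independent of $\kappa$, and tends to $0$ at the boundary. The second is at most $1$, and tends to $0$ uniformly on compact sets as $\kappa\to0$. So the product tends to $0$ uniformly on $\mathbb B$. The right side of (7.1) is at most $C'\sqrt\kappa\,(a+A)\le2C'\sqrt\kappa\,A'$. This proves (b) for small $\kappa$.

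Now fix such a $\kappa$. Since $\pi_{1-j}M=0$, near the boundary we have
$$
|\pi_{1-j}DF_\kappa|=O(\delta^\mu+\delta^{2\kappa}+\delta^{1/4})=o(\delta^\kappa).
$$
This is (c), with $1-j$ in place of $j$. $\square$

Note that $A\le A'\le A+\sqrt\kappa\max\chi$.

**Proof of Lemma 6.1** Let $e=(1,0,\dots,0)$ and $\rho=\min\{|f(e)|,|\zeta|\}$. Join $f(e)$ to $\zeta$ by a path in $\{\rho\le|w|<1\}$. Approximating it gives a polynomial map $\Gamma\colon\mathbb C\to\mathbb C^N$ with
$$
\Gamma(0)=f(e),\qquad\Gamma(1)=\zeta,\qquad\rho-\epsilon/4<|\Gamma|<1\ \text{ on }[0,1].
$$
Put
$$
u_\kappa(z)=1-\Bigl(\frac{1-\langle z,e\rangle}2\Bigr)^{2\kappa}.
$$
This function is continuous on $\overline{\mathbb B}$, its values lie within $\pi\kappa$ of $[0,1]$, and $u_\kappa(e)=1$. Outside any neighbourhood of $e$ it is $O(\kappa)$. By (2.2), for $|w|\le1/2$,
$$
|u_\kappa(\varphi_z(w))-u_\kappa(z)|\le C\kappa\,|1-\langle z,e\rangle|^{2\kappa}\,y(e,z)^{1/2}\le C\kappa\,\delta(z)^{2\kappa}.
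$$
Cauchy's estimates give
$$
|Du_\kappa|+|D(\Gamma\circ u_\kappa)|\le C\kappa\delta^{2\kappa}.\tag{7.2}
$$

Let $\theta>0$ be small, let $M$ be $\theta$ times a fixed linear isometry of $\mathbb C^L$ into $E_j$, and let $h_\kappa=\sqrt\kappa\,M\Phi_\kappa$. By Lemma 3.1(ii), $|h_\kappa|\le C_0\theta$ on $\overline{\mathbb B}$, and $h_\kappa=O(\sqrt\kappa)$ on compact subsets of $\mathbb B$. Define
$$
F_\kappa=f+h_\kappa+\Gamma\circ u_\kappa-f(e)-h_\kappa(e)u_\kappa+P_\kappa.
$$
Here $P_\kappa$ is an interpolating polynomial map of fixed degree, chosen so that $P_\kappa(e)=0$ and $F_\kappa=f$ on $S$. It can be taken of size $O(\sqrt\kappa)$. Then $F_\kappa(e)=\zeta$ and $F_\kappa\to f$ on $K$ as $\kappa\to0$. Moreover, (7.1) follows from (7.2) and (2.3).

Let $V$ be a neighbourhood of $e$ in $\overline{\mathbb B}$ on which $|f-f(e)|<\theta$. For small $\kappa$, the values of $F_\kappa$ on $V$ are within $5C_0\theta$ of $\Gamma([0,1])$, and $|F_\kappa-f|<5C_0\theta$ off $V$. So, if $\theta$ and then $\kappa$ are small enough,
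$$
\min\{|f|,|\zeta|\}-\epsilon/2<|F_\kappa|<1\quad\text{on }\overline{\mathbb B},
$$
and $F_\kappa$ is a modification of $f$ by Lemma 7.1.

Fix $\kappa$. It remains to move the preimage of $\zeta$ into $\mathbb B$. Take a polynomial $P$ that vanishes on $S$, with $P(e)=1$. For $t<1$ close to $1$,
$$
F=F_\kappa+\bigl(\zeta-F_\kappa(te)\bigr)P/P(te)
$$
is an arbitrarily small polynomial perturbation of $F_\kappa$, and $F(te)=\zeta$. $\square$

**Proof of Lemma 6.2** Choose a smooth positive function $\chi$ on $\overline{\mathbb B}$ with
$$
\frac{1-|f|^2}{2C_0}\le\chi^2\le\frac{1-|f|^2}{C_0}.
$$
Let $\theta>0$. Since $\dim E_j>n$, there is a smooth map $v\colon\mathbb C^n\to E_j\setminus\{0\}$ with $|v-\pi_jf|<\theta$ on $\overline{\mathbb B}$. The orthogonal complements of $v(z)$ in $E_j$ form a trivial smooth bundle of rank at least $L$. Hence there is a smooth $M$ such that $M(z)$ is $\chi(z)$ times an isometry of $\mathbb C^L$ into this complement.

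Take $H_\kappa$ from Lemma 3.1(iii). On compact subsets of $\mathbb B$ we have $\sqrt\kappa\,H_\kappa=O(\sqrt\kappa)$. Put
$$
F_\kappa=f+\sqrt\kappa\,H_\kappa+P_\kappa,
$$
where $P_\kappa$ is a polynomial map of fixed degree and size $O(\sqrt\kappa)$, chosen so that $F_\kappa=f$ on $S$. Then (7.1) holds and $F_\kappa\to f$ on $K$.

Let $h=\sqrt\kappa\,M\Phi_\kappa$. By Lemma 3.1(ii),
$$
|h|^2\le\tfrac12(1-|f|^2)\ \text{ on }\overline{\mathbb B},\qquad|h|^2\ge2c\,(1-|f|^2)\ \text{ on }b\mathbb B.
$$
Moreover $|\langle f,h\rangle|\le\theta$, and $F_\kappa=f+h+O(\sqrt\kappa)$ uniformly on $\overline{\mathbb B}$. Therefore
$$
\bigl|\,|F_\kappa|^2-|f|^2-|h|^2\,\bigr|\le2\theta+O(\sqrt\kappa).
$$
Since $1-|f|^2$ has a positive minimum, choosing $\theta$ and then $\kappa$ small gives $|F_\kappa|<1$ on $\overline{\mathbb B}$, together with (i) and (ii). By Lemma 7.1, $F_\kappa$ is a modification of $f$.

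At distance $t$ from the origin we have $\delta\ge e^{-2t}$. So each divergent path starting at $0$ satisfies
$$
\int_\gamma A'\,ds_\beta\ge\sqrt\kappa\,\min\chi\int_0^\infty e^{-2\kappa t}dt=\frac{\min\chi}{2\sqrt\kappa}.
$$
This gives (iii) for small $\kappa$. $\square$

## 8. Proof of Lemma 3.1

Throughout, $0\le\kappa\le1/16$. Constants $C$ depend only on $n$, unless a subscript indicates otherwise. For $p\in\mathbb B$ let
$$
g_p(z)=\Bigl(\frac{\delta(p)}{1-\langle z,p\rangle}\Bigr)^{n+1}.
$$
With $q=\varphi_z(p)$, (2.2) gives
$$
g_p(\varphi_z(w))=g_p(z)\Bigl(\frac{1-\langle w,z\rangle}{1-\langle w,q\rangle}\Bigr)^{n+1}.
$$
Consequently
$$
Dg_p(z)=g_p(z)W(z,q),\qquad|W(z,q)|\le Cy^{1/2},\qquad|Dg_p(z)|\le Cx^{n+1}y^{1/2},\tag{8.1}
$$
where $W$ is a polynomial in $\bar z,\bar q$ that vanishes for $q=z$.

*The continuous model.* Write $(a)_k=a(a+1)\cdots(a+k-1)$. The integral $\int\langle z,p\rangle^k\langle p,w\rangle^i\delta(p)^{n+1}dV(p)$ vanishes for $i\ne k$. For $i=k$ it equals $k!\,\langle z,w\rangle^k/(2n+2)_k$ times a constant independent of $k$. Expanding $g_p$, we get for any $\gamma>0$
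$$
\gamma\int g_p(z)\overline{g_p(w)}\,d\tau(p)=\sum_{k\ge0}b_k\langle z,w\rangle^k,\qquad b_k=b_0\,\frac{(n+1)_k^2}{k!\,(2n+2)_k}.
$$
For $k\ge1$,
$$
\frac{(k+1)b_{k+1}}{kb_k}=1+\frac{(n+1)^2}{k(k+2n+2)}.
$$
So $kb_k$ increases to a finite limit. Fix $\gamma=\gamma(n)$ so that this limit is $1$.

Choose $k_0$ with $kb_k>1-\eta/2$ for $k>k_0$. Let $Q$ be the orthogonal direct sum of the polynomial maps $(1/k-b_k)^{1/2}T_k$, $1\le k\le k_0$. By (2.4), for $z\in\mathbb B$ and $|\xi|=1$,
$$
1-\eta/2\le|DQ(z)\xi|^2+\gamma\int|Dg_p(z)\xi|^2d\tau(p)\le1.\tag{8.2}
$$

*Definition of $\Phi_\kappa$.* Let $0<\lambda<1$ and $R>1$, to be chosen in this order. Let $\Lambda\subset\mathbb B$ be a maximal set whose points have mutual $d$-distance at least $\lambda$. Partition $\mathbb B$ into Borel sets $V_p$, $p\in\Lambda$, where $V_p$ lies between the $d$-balls about $p$ of radii $\lambda/2$ and $\lambda$. Put
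$$
w_p=\tau(V_p),\qquad c_p=(\gamma w_p)^{1/2}\delta(p)^\kappa.
$$
The numbers $w_p$ have a positive lower bound, so $c_p\le C_\lambda w_p\delta(p)^\kappa$.

By (2.1) and (2.2), replacing $p$ by a point of $V_p$ changes $\delta(p)$ and $|1-\langle z,p\rangle|$ by factors between $e^{-2\lambda}$ and $e^{2\lambda}$. Hence Lemma 2.2 remains true with $\int\cdots d\tau(p)$ replaced by $\sum_pw_p\cdots$.

List $\Lambda$ in order of nondecreasing $|p|$, and write $p'\prec p$ if $p'$ precedes $p$. Each closed $d$-ball of radius $R$ contains fewer than $L'$ points of $\Lambda$, for some $L'=L'(n,\lambda,R)>n$. We can therefore choose unit vectors $v_p\in\mathbb C^{L'}$, one after another, so that
$$
v_p\perp v_{p'}\ \text{ if }p'\prec p\text{ and }d(p,p')\le R,\qquad v_p\perp\sum_{p'\prec p}c_{p'}g_{p'}(p)v_{p'}.\tag{8.3}
$$
These vectors depend on $\kappa$, but $L'$ does not. Set
$$
U=\sum_{p\in\Lambda}c_pg_pv_p,\qquad\Phi_\kappa=(Q,U)\colon\mathbb B\to\mathbb C^L.
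$$
The series $\sum c_p|g_p|$ converges locally uniformly, since $\sum w_p\delta(p)^{n+1}<\infty$. If $\kappa>0$, its part over $\delta(p)<t$ is at most $C_\lambda t^{\kappa/2}\ell_{\kappa/4}\le2C_\lambda t^{\kappa/2}/\kappa$, by Lemma 2.2. In this case the convergence is uniform on $\overline{\mathbb B}$.

We have $\delta(p)^\kappa=\delta(z)^\kappa(x/y)^\kappa\le C\delta(z)^\kappa y^{-1/16}$ and $e^{d(p,z)/8}\le C(xy)^{-1/16}$. So (8.1) and Lemma 2.2 give the basic estimate
$$
\sum_pc_p|Dg_p(z)|\,e^{d(p,z)/8}y^{-1/8}\le C_\lambda\delta(z)^\kappa\sum_pw_px^{n+15/16}y^{1/4}\le C_\lambda\delta(z)^\kappa.\tag{8.4}
$$

*Proof of (i).* Let $|\xi|=1$ and expand $|DU(z)\xi|^2$. By (8.3), a nonzero cross term involves two points more than $R$ apart. One of them is more than $R/2$ away from $z$. Hence, by (8.4),
$$
\Bigl|\,\delta(z)^{-2\kappa}|DU(z)\xi|^2-\gamma\sum_pw_p(x/y)^{2\kappa}|Dg_p(z)\xi|^2\Bigr|\le C_\lambda e^{-R/16}.
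$$
Since $|(x/y)^{2\kappa}-1|\le C\kappa(xy)^{-1/4}$, omitting the factor $(x/y)^{2\kappa}$ changes the sum by at most $C\kappa$.

If $p'\in V_p$ then $|\varphi_z(p')-\varphi_z(p)|\le d(p,p')\le\lambda$. So (8.1) gives
$$
\bigl|\,|Dg_{p'}(z)\xi|^2-|Dg_p(z)\xi|^2\bigr|\le C\lambda\,x^{2n+2}y^{1/2}.
$$
Thus replacing the sum by the integral in (8.2) costs at most $C\lambda$. Finally, $(\delta^{-2\kappa}-1)|DQ|^2\le C_Q\kappa$ by (2.3). Altogether,
$$
\bigl|\,\delta^{-2\kappa}|D\Phi_\kappa\,\xi|^2-1\bigr|\le\eta/2+C\lambda+C_\lambda e^{-R/16}+C_Q\kappa.
$$
Choose $\lambda$ small, then $R$ large and $\kappa_0$ small. The right side is then less than $\eta$, which proves (i).

*Proof of (ii).* Put
$$
\psi_p=\sum_{p'\prec p}c_{p'}\langle v_{p'},v_p\rangle g_{p'}.
$$
By (8.3), $\psi_p(p)=0$, and only points $p'$ with $d(p,p')>R$ contribute. We have
$$
|U|^2=\sum_pc_p^2|g_p|^2+2\operatorname{Re}\sum_pc_p\overline{g_p}\,\psi_p.\tag{8.5}
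$$
By Lemma 2.2, the first sum lies between $C^{-1}\ell_\kappa$ and $C\ell_\kappa$.

To estimate the second, fix $p\in\Lambda$ and $z\in\mathbb B$, and write $x=x(p,z)$. The point at distance $t$ from $p$ on the geodesic to $z$ is $z_t=\varphi_p(s\varphi_p(z))$, where $0\le s\le1$ and $s|\varphi_p(z)|=\tanh t$. By (2.1),
$$
|1-s\langle\varphi_p(z),p\rangle|\ge\tfrac12|1-\langle\varphi_p(z),p\rangle|=x/2,
$$
and hence
$$
\delta(z_t)\le16\,\delta(p)e^{-2t}x^{-2}.
$$
For each $p'$ contributing to $\psi_p$ we have $d(p',z_t)>R-t$, and
$$
y(p',z_t)\le2\delta(z_t)/\delta(p')\le2\delta(z_t)/\delta(p).
$$
So (8.4) gives
$$
|D\psi_p(z_t)|\le C_\lambda e^{(t-R)/8}\,\delta(p)^\kappa\Bigl(\frac{\delta(z_t)}{\delta(p)}\Bigr)^{\kappa+1/8}\le C_\lambda e^{-R/8}e^{-t/8}\delta(p)^\kappa x^{-1/2}.
$$
Since $\psi_p(p)=0$, integration along the geodesic yields $|\psi_p(z)|\le C_\lambda e^{-R/8}\delta(p)^\kappa x^{-1/2}$. The last term of (8.5) is therefore bounded in modulus by
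$$
C_\lambda e^{-R/8}\sum_pw_p\delta(p)^{2\kappa}x^{n+1/2}\le C_\lambda e^{-R/8}\ell_\kappa(z).
$$
Enlarge $R$ so that this is less than half of the first sum in (8.5). Since $Q$ is bounded and $\ell_\kappa\ge3/8$, (ii) follows.

*Proof of (iii).* Regard $Q$ and the $v_p$ as having values in $\mathbb C^L$, and put $H_\kappa=\sum_pc_pg_pM(p)v_p$. Then
$$
H_\kappa(z)-M(z)\Phi_\kappa(z)=-M(z)Q(z)+\sum_pc_pg_p(z)\bigl(M(p)-M(z)\bigr)v_p.
$$
The same identity holds with $DH_\kappa,D\Phi_\kappa,DQ,Dg_p$ in place of $H_\kappa,\Phi_\kappa,Q,g_p$. The terms involving $Q$ satisfy the required bounds by (2.3).

From $|p-z|^2\le2|1-\langle z,p\rangle|$ and $|p-z|\le2$ we get
$$
|p-z|\le C(\delta(p)/x)^{1/2},\qquad|p-z|\le C(\delta(z)/y)^{1/4}.
$$
As $M$ is Lipschitz, the two sums are bounded by constant multiples of
$$
\sum_pw_p\delta(p)^{1/2}x^{n+1/2}\qquad\text{and}\qquad\delta(z)^{1/4}\sum_pw_px^{n+1}y^{1/4},
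$$
respectively. Lemma 2.2 now gives (iii). $\square$

This finishes the proofs of Theorems 1.1 and 1.2.

## 9. Proof of Theorem 1.3

From now on $M$ denotes the manifold and $f\colon M\to\mathbb C^N$ the immersion. Let $T$ be the holomorphic tangent bundle, $K=\det T^*$ the canonical bundle, and $\nu=\mathbb C^N/T$ the normal bundle. Then $\det\nu$ and $K$ are holomorphically and isometrically isomorphic.

The second fundamental form $\mathrm{II}(u,v)=f''(u,v)\bmod T$ is a holomorphic section of $\operatorname{Hom}(S^2T,\nu)$. By the Gauss equation, for unit vectors the holomorphic sectional and bisectional curvatures are $-2|\mathrm{II}(u,u)|^2$ and $-2|\mathrm{II}(u,v)|^2$. After a dilation the two hypotheses read, respectively,
$$
|\mathrm{II}(u,u)|\ge|u|^2,\qquad|\mathrm{II}(u,v)|\ge|u||v|.\tag{9.1}
$$
In both cases the Ricci form and the Kähler form satisfy $\operatorname{Ric}\le-\omega$. Indeed, $\operatorname{Ric}(u,\bar u)=-\sum_i|\mathrm{II}(u,e_i)|^2$ for an orthonormal basis $e_i$.

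We shall contradict Yau's $L^2$ Liouville theorem [Ya], in the spirit of Xavier's work on the Gauss map [X].

**LEMMA 9.1** *On a complete Kähler manifold of dimension $n\ge1$ with $\operatorname{Ric}\le-\omega$, no holomorphic section of $K^m$, $m\ge1$, has norm bounded away from zero.*

**Proof** Suppose that $\sigma$ is such a section. Then $\phi=m^{-1}\log|\sigma|^2$ is bounded below and $i\partial\bar\partial\phi=\operatorname{Ric}$. Take a coordinate ball $\{|z|<1\}$ and a cutoff function $\chi\ge0$ supported in it and equal to $1$ near $0$. For large $k$ the weight
$$
\psi=-k\phi+(n+1)\chi\log|z|^2
$$
is bounded above and satisfies $i\partial\bar\partial\psi+\operatorname{Ric}\ge\omega$.

On a complete Kähler manifold this inequality implies the following [De, Théorème 5.1]: each $\bar\partial$-closed $(0,1)$-form in $L^2(e^{-\psi})$ equals $\bar\partial u$ for some $u\in L^2(e^{-\psi})$. Apply this to $\bar\partial(\chi z_1)$, which has compact support not containing $0$.

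Near $0$ the solution $u$ is holomorphic and $|u|^2|z|^{-2n-2}$ is integrable, so $u$ vanishes there to second order. Thus $h=\chi z_1-u$ is holomorphic and $dh(0)\ne0$. Since $\psi$ is bounded above, $h\in L^2(M)$.

But $h$ is harmonic, so $\int\theta^2|dh|^2\le4\int|h|^2|d\theta|^2$ for every compactly supported Lipschitz function $\theta$. By completeness we may let $\theta$ increase to $1$ with $\sup|d\theta|\to0$. This gives $dh=0$, a contradiction. $\square$

We now prove the theorem. In the first case let $X\subset S^2\mathbb C^n$ be the cone of squares $u\cdot u$, of dimension $r=n$. In the second let $X$ be the cone of products $u\cdot v$, of dimension $r=2n-1$. By (9.1), the matrix $q$ of $\mathrm{II}$ in orthonormal frames satisfies
$$
|q(\xi)|\ge|\xi|\qquad(\xi\in X).\tag{9.2}
$$
Fewer than $r$ linear forms have a common nonzero root in $X$, so $N-n\ge r$. We must exclude $N-n=r$.

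The maps $q\in\operatorname{Hom}(S^2\mathbb C^n,\mathbb C^r)$ whose kernel meets $X\setminus\{0\}$ form a hypersurface. Its reduced equation is a nonconstant homogeneous polynomial $\mathcal R$, the Chow form of $X$ [GKZ, Chapter 3]. In the first case this is the resultant of $n$ quadrics. The hypersurface is invariant under $GL_n\times GL_r$, so
$$
\mathcal R(G_2\circ q\circ S^2G_1)=(\det G_1)^a(\det G_2)^b\,\mathcal R(q)
$$
for some integers $a,b$. Taking scalar matrices shows that $a,b>0$. Hence $\sigma=\mathcal R(\mathrm{II})$ is a holomorphic section of $K^a\otimes(\det\nu)^b=K^{a+b}$. Its norm is $|\mathcal R(q)|$, with $q$ as in (9.2).

Fix $q_0$ of operator norm $1$ with $\mathcal R(q_0)\ne0$. By (9.2), the polynomial $t\mapsto\mathcal R(q+tq_0)$ has no zero with $|t|<1$. Its leading coefficient is $\mathcal R(q_0)$. Factoring it gives $|\mathcal R(q)|\ge|\mathcal R(q_0)|$. So $|\sigma|$ is bounded away from zero, contrary to Lemma 9.1. $\square$

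## 10. Proof of Theorem 1.4

Keep the normalization (9.1). On nonzero tangent vectors, respectively on pairs of nonzero vectors at the same point, consider
$$
\Theta=\log\frac{|\mathrm{II}(u,u)|^2}{|u|^4}+\epsilon|f|^2,\qquad\Theta=\log\frac{|\mathrm{II}(u,v)|^2}{|u|^2|v|^2}+\epsilon|f|^2.
$$

**LEMMA 10.1** *Let $f$ be any holomorphic immersion satisfying the relevant inequality in (9.1), and let $0\le\epsilon<1$. If $N<3n$ in the first case, or $N<4n-1$ in the second, then $\Theta$ has no local minimum.*

**Proof** Work in local coordinates, measuring tangent vectors in the induced metric. For a nonvanishing holomorphic vector function $X(t)$,
$$
\partial_t\partial_{\bar t}\log|X|^2=|X'^\perp|^2/|X|^2,\tag{10.1}
$$
where $X'^\perp$ is the component of $X'$ orthogonal to $X$.

In the first case suppose that $(z_0,u)$, with $|u|=1$, is a local minimum. For $\xi\perp u$ and small $t$,
$$
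|\mathrm{II}(u+t\xi,u+t\xi)|^2\ge|\mathrm{II}(u,u)|^2(1+|t|^2|\xi|^2)^2.
$$
The first order terms give $\mathrm{II}(u,\xi)\perp\mathrm{II}(u,u)$. Averaging over $\arg t$ gives $4|\mathrm{II}(u,\xi)|^2\ge2|\xi|^2$. Together these imply
$$
|\mathrm{II}(u,\xi)|^2\ge|\xi|^2/2\quad\text{for every tangent vector }\xi.\tag{10.2}
$$

The holomorphic map $\Psi(z,U,w)=f''(z)(U,U)+f'(z)w$ satisfies $|\Psi|\ge|\mathrm{II}(U,U)|$, with equality at $(z_0,u,w_0)$ for a suitable $w_0$. So
$$
\widetilde\Theta=\log|\Psi|^2-2\log|f'(z)U|^2+\epsilon|f(z)|^2
$$
has a local minimum there. As $N<3n$, the kernel of $d\Psi$ at this point contains a vector $(\xi,\dot U,\dot w)\ne0$. If $\xi=0$ then $\mathrm{II}(u,\dot U)=0$, so $\dot U=0$ by (10.2), and then $\dot w=0$. Hence $\xi\ne0$.

Restrict $\widetilde\Theta$ to the complex line in this direction. The derivative of $f'(z)U$ along it has normal component $\mathrm{II}(u,\xi)$. By (10.1) and (10.2), at the minimum
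$$
\partial_t\partial_{\bar t}\widetilde\Theta\le-2|\mathrm{II}(u,\xi)|^2+\epsilon|\xi|^2<0,
$$
which is impossible.

In the second case let $(z_0,u,v)$ be a local minimum with $|u|=|v|=1$. Use
$$
\Psi=f''(z)(U,V)+f'(z)w,\qquad\widetilde\Theta=\log|\Psi|^2-\log|f'(z)U|^2-\log|f'(z)V|^2+\epsilon|f(z)|^2.
$$
As $N<4n-1$, the kernel of $d\Psi$ contains a vector $(\xi,\dot U,\dot V,\dot w)\ne0$ with $\dot U\perp u$. If $\xi\ne0$ then $\partial_t\partial_{\bar t}\widetilde\Theta\le(\epsilon-2)|\xi|^2<0$, by (9.1) and (10.1). If $\xi=0$ then $\partial_t\partial_{\bar t}\widetilde\Theta<0$ unless $\dot U=0$ and $\dot V=sv$ for some $s\in\mathbb C$. In that event $s\,\mathrm{II}(u,v)=0$, so $s=0$ and $\dot w=0$. Each alternative is a contradiction. $\square$

It remains to produce a minimum. If $f$ is proper, take $\epsilon=1/2$. Then $\Theta\ge|f|^2/2$, so $\Theta$ attains its infimum. If the curvature tends to $-\infty$, the infimum is attained with $\epsilon=0$.

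Suppose finally that the curvature is bounded, and take $\epsilon=0$. Then $\mathrm{II}$ is bounded. By completeness there is an $r>0$ such that each point of $M$ has a neighbourhood which is the graph of a holomorphic map, with derivative bounded by $1$, over the ball of radius $r$ in the tangent space.

Take a minimizing sequence for $\Theta$. Translations and unitary maps move its base points to $0$ and its tangent spaces to $\mathbb C^n\times\{0\}$. By Montel's theorem a subsequence of the graphs converges. The limit graph satisfies the same inequality in (9.1), and its function $\Theta$ attains its infimum over the origin.

In all three cases Lemma 10.1 gives the stated bounds on $N$. $\square$

## References

[A] A. Alarcón: The Yang problem for complete bounded complex submanifolds: a survey. arXiv:2212.08521

[AG] M. Ancona and D. Gayet: On the curvatures of random complex submanifolds. arXiv:2412.02486

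[BG] K. Broder and H. Gaussier: Curvature of hyperbolic complex manifolds. arXiv:2606.05452

[C] E. Calabi: Isometric imbedding of complex manifolds. Ann. Math. 58 (1953) 1–23

[CR] R. R. Coifman and R. Rochberg: Representation theorems for holomorphic and harmonic functions in $L^p$. Astérisque 77 (1980) 11–66

[De] J.-P. Demailly: Estimations $L^2$ pour l'opérateur $\bar\partial$ d'un fibré vectoriel holomorphe semi-positif au-dessus d'une variété kählérienne complète. Ann. Sci. École Norm. Sup. 15 (1982) 457–511

[Dr] B. Drinovec Drnovšek: Complete proper holomorphic embeddings of strictly pseudoconvex domains into balls. J. Math. Anal. Appl. 431 (2015) 705–713

[F] F. Forstnerič: Embedding strictly pseudoconvex domains into balls. Trans. Amer. Math. Soc. 295 (1986) 347–368

[GKZ] I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky: *Discriminants, Resultants, and Multidimensional Determinants.* Birkhäuser, Boston, 1994

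[G1] J. Globevnik: A complete complex hypersurface in the ball of $\mathbb C^N$. Ann. Math. 182 (2015) 1067–1091

[G2] J. Globevnik: Embedding complete holomorphic discs through discrete sets. J. Math. Anal. Appl. 444 (2016) 827–838

[J] P. W. Jones: A complete bounded complex submanifold of $\mathbb C^3$. Proc. Amer. Math. Soc. 76 (1979) 305–306

[L] E. Løw: Embeddings and proper holomorphic maps of strictly pseudoconvex domains into polydiscs and balls. Math. Z. 190 (1985) 401–410

[M] J.-P. Mohsen: Construction of negatively curved complete intersections. Duke Math. J. 171 (2022); arXiv:1805.10411

[N] N. Nadirashvili: Hadamard's and Calabi–Yau's conjectures on negatively curved and minimal surfaces. Invent. Math. 126 (1996) 457–465

[RU] W. Ramey and D. Ullrich: Bounded mean oscillation of Bloch pull-backs. Math. Ann. 291 (1991) 591–606

[R] W. Rudin: *Function Theory in the Unit Ball of $\mathbb C^n$.* Springer-Verlag, New York, 1980

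[SS] T. Sasaki and K. Shiga: Remarks on the curvature of hypersurfaces in $\mathbb C^n$. Nagoya Math. J. 71 (1978) 91–95

[X] F. Xavier: The Gauss map of a complete non-flat minimal surface cannot omit 7 points of the sphere. Ann. Math. 113 (1981) 211–214

[Y1] P. Yang: Curvatures of complex submanifolds of $\mathbb C^n$. J. Differential Geom. 12 (1977) 499–511

[Y2] P. Yang: Curvature of complex submanifolds of $\mathbb C^n$. Proc. Sympos. Pure Math. 30, Part 2, Amer. Math. Soc., Providence, 1977, 135–137

[Ya] S.-T. Yau: Some function-theoretic properties of complete Riemannian manifold and their applications to geometry. Indiana Univ. Math. J. 25 (1976) 659–670
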